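\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\renewcommand\P{\mathbb{P}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\diag{\operatorname{diag}}
\newcommand\calC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand\nuF{\overline{\nu}_F}
\newcommand\nuC{\check{\nu}_F}

\begin{document}

\title[Stationary measures for diagonal fibre actions]{Stationary measures for diagonal fibre actions over the projective line: a short proof}
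\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a Zariski-dense probability measure on $\SL_2(\R)$ or $\PGL_2(\R)$, acting on a homogeneous bundle over the projective line through a diagonal group in the fibres. Gorodnik, Li and Sert showed by a drift argument that, if $\mu$ has finite first moment, the ergodic $\mu$-stationary measures are products of the Furstenberg measure with measures invariant under the diagonal flow. We give a short proof, which compares a random word with the same word with one letter deleted. It uses only Furstenberg's limit measures and Lusin's theorem, and it needs no moment assumption. We also determine the group for which the fibre measure is ergodic, and deduce equidistribution without a renewal theorem.
\end{abstract}

\maketitle

\section{Introduction}

Random walks on a homogeneous space $G/R$ of a semisimple Lie group are well understood in two opposite situations. When $R$ is a lattice and the walk is Zariski-dense, the stationary measures were classified by Benoist--Quint \cite{BQ1} with the exponential drift argument, of which more flexible forms are due to Eskin--Mirzakhani \cite{EM} and Eskin--Lindenstrauss \cite{EL}. When $R$ is parabolic, they are described by the much softer boundary theory of Furstenberg \cite{Fur} and Guivarc'h--Raugi \cite{GR85}.

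Sargent--Shapira \cite{SS} were the first to study a space mixing the two situations, namely the space of rank-two lattices in $\R^3$. Gorodnik--Li--Sert \cite{GLS} then considered $\SL_2(\R)$-actions on general homogeneous bundles over flag varieties. Several cases arise, most of which they reduce to the results above. Their main theorem concerns a case where no such reduction is available: the fibres are moved by a diagonal group (Case 2.2 in \cite{GLS}). They prove it by a six points drift argument modelled on \cite{EL}, and a second time, under an exponential moment, by the quantitative renewal theorem of \cite{Li,LS}. The purpose of this note is to show that boundary theory is enough in this case too.

\medskip

Let us fix the setting. Let $G$ be a real semisimple Lie group with finite centre, $Q<G$ a parabolic subgroup, and $R_0\unlhd Q$ an algebraic subgroup such that $S=Q/R_0$ is semisimple with finite centre and no compact factors. Let $R_0<R<Q$ with $\Lambda=R/R_0$ discrete in $S$. Then $X=G/R$ is a bundle $\pi:X\to G/Q$ with fibre $Q/R=S/\Lambda$. A \emph{standard trivialization} is a map $x\mapsto(\pi(x),s(\pi(x))^{-1}x)$, where $s:G/Q\to G$ is a Borel section.

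Let $H<G$ be a copy of $\SL_2(\R)$ or $\PGL_2(\R)$. We assume throughout that
\begin{equation}\label{eq.hyp}
Q_H:=H\cap Q\text{ is a proper parabolic subgroup of }H,\qquad Q_H^\circ\cap R_0=R_u(Q_H^\circ).
\end{equation}
We identify $Q_H$ with the upper triangular group and $\calC=HQ/Q$ with $\P^1=\P(\R^2)$, and we put $X_\calC=\pi^{-1}(\calC)$. Define $\chi:Q_H\to\R^*$ by $\chi(p)=p_{11}$ if $H=\SL_2(\R)$ and by $\chi(p)=p_{11}/p_{22}$ if $H=\PGL_2(\R)$. Its kernel is $R_u(Q_H^\circ)$. So by \eqref{eq.hyp} the morphism $Q_H\to S$ equals $a\circ\chi$ for a continuous morphism $a:\R^*\to S$ which is injective on $\R_{>0}$. We set
\[
D=a(\R_{>0}),\qquad D^\pm=a(\R^*).
\]
The group $D$ is the image of the positive diagonal subgroup of $H$, a one-dimensional connected diagonal subgroup of $S$.

Let $\mu$ be a Zariski-dense probability measure on $H$, meaning that $\Supp\mu$ generates a Zariski-dense subgroup. A probability measure $\nu$ is \emph{$\mu$-stationary} if $\mu*\nu=\nu$, and \emph{ergodic} if it is extremal among such measures. The unique $\mu$-stationary measure on $\P^1$ is the Furstenberg measure $\nuF$. Call $\mu$ \emph{oriented} if
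\begin{itemize}
\item $H=\PGL_2(\R)$ and $\mu(H^\circ)=1$, or
\item $H=\SL_2(\R)$ and $\Supp\mu$ preserves a non-zero closed convex cone of $\R^2$ containing no line.
\end{itemize}
This is Case 2.2.a of \cite{GLS}. Put $D_\mu=D$ if $\mu$ is oriented and $D_\mu=D^\pm$ otherwise.

\begin{theorem}[Invariance and product structure]\label{thm.main}
Assume \eqref{eq.hyp} and let $\mu$ be any Zariski-dense probability measure on $H$. There is a standard trivialization $X_\calC\simeq\P^1\times S/\Lambda$ in which
\[
m\longmapsto\nuF\otimes m
\]
is a bijection from the $D_\mu$-invariant probability measures on $S/\Lambda$ onto the $\mu$-stationary probability measures on $X_\calC$. The measure $\nuF\otimes m$ is ergodic if and only if $m$ is $D_\mu$-ergodic. In particular, every $\mu$-stationary measure on $X_\calC$ is the product of $\nuF$ and a $D$-invariant measure.
\end{theorem}

\begin{remark}
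1. This is \cite[Theorem 1.1]{GLS} together with its converse, and with the first moment assumption removed.\\
2. One word of that statement needs care. It describes the fibre measure of an ergodic stationary measure as $D$-invariant and ergodic. If $D_\mu=D$, this is exactly what we obtain. If $D_\mu\neq D$, ergodicity must be understood with respect to $D^\pm$: Example \ref{ex.sign} shows that ergodicity under $D$ can fail in every standard trivialization.
\end{remark}

The classification in turn gives the equidistribution result \cite[Theorem 1.9]{GLS}, with a first moment in place of an exponential one.

\begin{theorem}[Equidistribution]\label{thm.equi}
Assume moreover that $H=\PGL_2(\R)$, that $\mu(H^\circ)=1$, and that $\int\log\|g\|\,d\mu(g)<\infty$, where $g$ is represented in $\SL_2(\R)$. Trivialize $X_\calC$ by the section $\P^1\to\operatorname{PSO}(2)$. Then for every $(\theta,z)\in X_\calC$ and every probability measure $m$ on $S/\Lambda$,
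\[
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\delta_{(\theta,z)}=\nuF\otimes m
\quad\Longleftrightarrow\quad
\lim_{t\to\infty}\frac1t\int_0^t\delta_{a(e^r)z}\,dr=m .
\]
\end{theorem}

\subsection{Ideas of the proofs}\leavevmode

\textbullet\ \textbf{Classification: deleting a letter.} A stationary measure attaches to a random word $b=(b_1,b_2,\ldots)$ a limit measure $m(b)$ on one fibre. Delete the $n$-th letter of $b$, with $n$ large. Since $m$ is measurable, $m(b)$ hardly changes. Since $m$ is equivariant, $m(b)$ is translated by an explicit element of $D^\pm$. We read the bundle in an affine chart of $\P^1$ whose point at infinity is random and stationary for the inverse walk. Then \emph{the law of this element does not depend on $n$}. It follows that $m(b)$ is fixed by the support of that law, which is uncountable. The law is known exactly, so there is nothing to estimate. The dynamically defined norms, divergence estimates, stopping times and simultaneous returns of \cite{GLS} are not needed, and the same law takes care of the signs.

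\textbullet\ \textbf{Equidistribution: a telescoping sum.} We cut the $D$-orbit at the successive positions of the walk, as one does for a suspension flow, and apply the classification and the law of large numbers.

\smallskip

Perturbing finitely many steps of a walk is an old idea, familiar from the proof of the Choquet--Deny theorem by the Hewitt--Savage law \cite{HS}. Lemma \ref{lem.delete} is a close relative of the observation of Guivarc'h--Raugi \cite{GR85} that $b_1\cdots b_n\nu$ and $b_1\cdots b_ng\nu$ have the same limit. Frisch--Vigdorovich \cite{FV} recently used that principle to prove stiffness on tori without moment assumptions. Compact extensions of boundaries are treated in \cite{GR07}. A Choquet--Deny property for linear walks, and the dichotomy according to invariant cones, appear in Guivarc'h--Le Page \cite{GLP}. From \cite{GLS} we keep the reduction to the invariance of the limit measures, and our quantity $c_\zeta(g,\eta)$ below plays the part of their cross-ratio. No result of these papers is used in the proofs, apart from the classical theorems of Furstenberg stated below.

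Section \ref{sec.prelim} sets up the coordinates and the limit measures. Theorem \ref{thm.main} is proved in Section \ref{sec.class}, and Theorem \ref{thm.equi} in Section \ref{sec.equi}.

\section{Preliminaries: affine cocycles and limit measures}\label{sec.prelim}

We let $t\in\R^*$ act on $S/\Lambda$, and on measures on $S/\Lambda$, through $a(t)$, and we write $t\cdot z$ and $t\cdot m$. We fix a metric $d$ for the weak topology on the probability measures on $S/\Lambda$.

\subsection{Affine trivializations}

Let $\zeta=\R w\in\P^1$ and $\ell=\det(\cdot,w)$, a linear form with kernel $\zeta$. For $\eta\neq\zeta$, let $v_\eta\in\eta$ be the vector with $\ell(v_\eta)=1$, and let $s_\zeta(\eta)\in H$ be given by the matrix with columns $v_\eta,w$. This matrix has determinant $1$. Extend $s_\zeta$ to a Borel section $G/Q\to G$ with $s_\zeta(\zeta)\in H$. We call the resulting standard trivialization the \emph{$\zeta$-trivialization}.

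Let $g\in H$ and $\eta=\R v$, with $\eta\neq\zeta$ and $g\eta\neq\zeta$. The matrix $s_\zeta(g\eta)^{-1}gs_\zeta(\eta)$ is upper triangular, with top left entry $\ell(gv)/\ell(v)$ and determinant $\det g$. So in the $\zeta$-trivialization
\begin{equation}\label{eq.action}
g(\eta,z)=(g\eta,\,c_\zeta(g,\eta)\cdot z),\qquad
c_\zeta(g,\eta)=
\begin{cases}
\dfrac{\ell(gv)}{\ell(v)}&\text{if }H=\SL_2(\R),\\[10pt]
\dfrac{\ell(gv)^2}{\ell(v)^2\det g}&\text{if }H=\PGL_2(\R).
\end{cases}
\end{equation}
The formula is unchanged when $\ell$ is rescaled. For $h\in H$, the form $\ell\circ h$ has kernel $h^{-1}\zeta$. Hence, whenever $\eta$, $h\eta$ and $hg\eta$ differ from $\zeta$,
\begin{equation}\label{eq.identity}
\frac{c_\zeta(hg,\eta)}{c_\zeta(h,\eta)}=c_{h^{-1}\zeta}(g,\eta).
\end{equation}

\subsection{Limit measures}

Let $B=H^{\N^*}$, $\beta=\mu^{\otimes\N^*}$, and let $T$ be the shift on $B$, which is ergodic. The following is the only input from random matrix products in the proof of Theorem \ref{thm.main}. It involves no moment assumption.

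\begin{theorem}[Furstenberg; see {\cite[\S2.5, Lemma 4.6 and Proposition 4.7]{BQbook}}]\label{thm.fur}\leavevmode
\begin{enumerate}
\item[(i)] Let $H$ act continuously on a locally compact second countable space, and let $\nu$ be a $\mu$-stationary measure on it. For $\beta$-a.e.\ $b$, the measures $b_1\cdots b_n\nu$ converge weakly to a probability measure $\nu_b$. Moreover $\nu_b=b_1\nu_{Tb}$ a.e., and $\nu=\int\nu_b\,d\beta(b)$.
\item[(ii)] A Zariski-dense $\mu$ has a unique stationary measure $\nuF$ on $\P^1$. It has no atoms, and its limit measures are Dirac masses $\delta_{\xi(b)}$.
\end{enumerate}
\end{theorem}

In particular $\xi(b)$ has law $\nuF$. The law $\check\mu$ of $g^{-1}$, where $g$ has law $\mu$, is also Zariski-dense. We denote its Furstenberg measure by $\nuC$.

Let $\nu$ be a $\mu$-stationary measure on $X_\calC$. Then $\pi_*\nu=\nuF$, so $\pi_*\nu_b=\delta_{\xi(b)}$. In the $\zeta$-trivialization we can therefore write $\nu_b=\delta_{\xi(b)}\otimes m_\zeta(b)$, with $m_\zeta$ measurable. Since $\xi\neq\zeta$ a.e., the relation $\nu_b=b_1\cdots b_n\nu_{T^nb}$ reads
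\begin{equation}\label{eq.equiv}
m_\zeta(b)=c_\zeta\bigl(b_1\cdots b_n,\xi(T^nb)\bigr)\cdot m_\zeta(T^nb)\qquad\text{for $\beta$-a.e.\ }b.
\end{equation}
Consider the closed subgroup
\[
L(b)=\{t\in\R^*:\ t\cdot m_\zeta(b)=m_\zeta(b)\}.
\]
As $\R^*$ is commutative, translating a measure by $\R^*$ does not change its stabilizer. Thus $L(Tb)=L(b)$ a.e.\ by \eqref{eq.equiv}. Also $L(b)$ does not depend on $\zeta$, because two sections $s_\zeta$, $s_{\zeta'}$ differ on $\calC$ by elements of $Q_H$.

\subsection{Deleting a letter}

The map $\partial_nb=(b_1,\ldots,b_{n-1},b_{n+1},\ldots)$ preserves $\beta$.

\begin{lemma}\label{lem.delete}
Let $m$ be a measurable map from $B$ to a separable metric space with metric $d$. Then $d(m(\partial_nb),m(b))\to0$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By Lusin's theorem, $m$ is uniformly continuous on a compact set of measure at least $1-\delta$. With probability at least $1-2\delta$, both $b$ and $\partial_nb$ lie in this set. They share their first $n-1$ letters, so their distance in a product metric on $B$ tends to $0$ uniformly in $b$.
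\end{proof}

\section{Diagonal fibre action: measure classification}\label{sec.class}

Let $\zeta,g,\eta$ be independent with laws $\nuC,\mu,\nuF$. Since $\nuC$ has no atoms, $c_\zeta(g,\eta)$ is almost surely defined. Let $\rho$ be its law, and let $L_\mu$ be the closed subgroup of $\R^*$ generated by $\Supp\rho$.

\subsection{Invariance of the limit measures}

\begin{proposition}\label{prop.inv}
For every $\mu$-stationary measure $\nu$ on $X_\calC$, we have $L(b)\supset L_\mu$ for $\beta$-a.e.\ $b$.
\end{proposition}

\begin{proof}
Let $K\subset\R^*$ be a compact interval with $\rho(K)>0$. It suffices to show that $L(b)$ meets $K$ almost surely. Indeed, applying this to all such $K$ with rational endpoints shows that the closed group $L(b)$ almost surely contains $\Supp\rho$.

For $\zeta\in\P^1$, put
\[
\eps_\zeta(b)=\min_{t\in K}d\bigl(t^{-1}\cdot m_\zeta(b),\,m_\zeta(b)\bigr).
\]
This is a measurable function of $b$, positive exactly when $L(b)\cap K=\emptyset$. That event is $T$-invariant, so it is null or conull. Suppose for a contradiction that it is conull.

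We have $T^{n-1}\partial_nb=T^nb$. Apply \eqref{eq.equiv} to $b$ with $n$ steps and to $\partial_nb$ with $n-1$ steps, and compare the two results using \eqref{eq.identity}. For each $\zeta$ and a.e.\ $b$, this gives
\begin{equation}\label{eq.key}
m_\zeta(b)=r_n(\zeta,b)\cdot m_\zeta(\partial_nb),\qquad
r_n(\zeta,b):=c_{b_{n-1}^{-1}\cdots b_1^{-1}\zeta}\bigl(b_n,\xi(T^nb)\bigr).
\end{equation}
So $r_n(\zeta,b)\in K$ implies $d(m_\zeta(\partial_nb),m_\zeta(b))\geq\eps_\zeta(b)$. The right-hand side is a.e.\ positive and does not depend on $n$. By Lemma \ref{lem.delete},
\begin{equation}\label{eq.zero}
\beta\{b:r_n(\zeta,b)\in K\}\xrightarrow[n\to\infty]{}0\qquad\text{for every }\zeta\in\P^1.
\end{equation}

Now let $(\zeta,b)$ have law $\nuC\otimes\beta$. By stationarity, $b_{n-1}^{-1}\cdots b_1^{-1}\zeta$ has law $\nuC$. This point, $b_n$ and $\xi(T^nb)$ are independent, and the last two have laws $\mu$ and $\nuF$. Hence $r_n$ has law $\rho$ for every $n$. Integrating \eqref{eq.zero} against $\nuC$ gives $\rho(K)=0$ by dominated convergence, a contradiction.
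\end{proof}

\subsection{The group $L_\mu$}

\begin{lemma}\label{lem.group}
\textup{(i)} The group $L_\mu$ is $\R_{>0}$ or $\R^*$. \textup{(ii)} It is $\R_{>0}$ if and only if $\mu$ is oriented. Thus $a(L_\mu)=D_\mu$.
\end{lemma}

\begin{proof}
(i) With positive probability $g$ is not scalar. It then fixes at most two points of $\P^1$, so $g\eta\neq\eta$ for $\nuF$-a.e.\ $\eta=\R v$. For such a pair, $(v,gv)$ is a basis of $\R^2$, so the ratio $\ell(gv)/\ell(v)$ determines $\ker\ell$. Hence $\zeta\mapsto c_\zeta(g,\eta)$ is at most two-to-one. As $\nuC$ has no atoms, $\rho$ is not carried by a countable set. So $L_\mu$ is an uncountable closed subgroup of $\R^*$, which proves (i).

(ii) We must show that $\rho(\R_{>0})=1$ if and only if $\mu$ is oriented. For $H=\PGL_2(\R)$ this holds because $c_\zeta(g,\eta)$ has the sign of $\det g$. Let $H=\SL_2(\R)$.

Suppose that $\Supp\mu$ preserves a cone $W$ as in the definition. The non-empty compact sets
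\[
\{\R v:\ 0\neq v\in W\}\qquad\text{and}\qquad\{\ker\ell:\ \ell\neq0,\ \ell\geq0\text{ on }W\}
\]
are preserved by $\Supp\mu$ and $\Supp\check\mu$ respectively. They carry stationary measures, which are $\nuF$ and $\nuC$ by uniqueness. For such $v$ and $\ell$, both $\ell(v)$ and $\ell(gv)$ are non-negative. Hence $\rho(\R_{>0})=1$.

Conversely, if $\rho(\R_{>0})=1$, choose $\zeta=\ker\ell$ with $c_\zeta>0$ a.e.\ for $\mu\otimes\nuF$. The lift of $\nuF$ to the half-lines on which $\ell>0$ is then a stationary measure on the circle of half-lines. Its support generates a non-zero closed convex cone $W\subset\{\ell\geq0\}$ preserved by $\Supp\mu$. The invariant subspace $W\cap-W\subset\zeta$ is zero by Zariski density. So $\mu$ is oriented.
\end{proof}

\subsection{Product structure}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $\rho(L_\mu)=1$, Fubini's theorem provides $\zeta\in\P^1$ such that
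\begin{equation}\label{eq.chart}
c_\zeta(g,\eta)\in L_\mu\qquad\text{for $\mu\otimes\nuF$-a.e.\ }(g,\eta).
\end{equation}
We use the $\zeta$-trivialization. Let $\nu$ be $\mu$-stationary. By Proposition \ref{prop.inv}, $m_\zeta(b)$ is a.s.\ $L_\mu$-invariant. So \eqref{eq.equiv} with $n=1$ and \eqref{eq.chart} give $m_\zeta(b)=m_\zeta(Tb)$ a.e. By ergodicity of $T$, the map $m_\zeta$ is a.e.\ equal to a constant $m$, and
\[
\nu=\int\delta_{\xi(b)}\otimes m\,d\beta(b)=\nuF\otimes m .
\]
The measure $m$ is invariant under $a(L_\mu)=D_\mu$. Conversely, if $m$ is $D_\mu$-invariant, then by \eqref{eq.action} and \eqref{eq.chart},
\[
\mu*(\nuF\otimes m)=\iint\delta_{g\eta}\otimes\bigl(c_\zeta(g,\eta)\cdot m\bigr)\,d\mu(g)\,d\nuF(\eta)=\nuF\otimes m .
\]
Finally, the bijection $m\mapsto\nuF\otimes m$ is affine, so it matches the extremal points of the two convex sets. These are the ergodic measures.
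\end{proof}

We close this section by showing that the distinction between $D$ and $D_\mu$ is necessary.

\begin{example}\label{ex.sign}
Let $G=\SL_3(\R)$, let $X$ be the space of rank-two lattices in $\R^3$ up to homothety, and let $Q$ be the stabilizer of $\langle e_1,e_2\rangle$. Let $H=\SL_2(\R)$ fix $e_1$ and act on $\langle e_2,e_3\rangle$. Then $S/\Lambda=\PGL_2(\R)/\PGL_2(\Z)$ and $a(t)=\diag(1,t)$. Take a finitely supported Zariski-dense $\mu$ with $-I\in\Supp\mu$, so that $D_\mu=D^\pm$.

Let $z$ be the class of the lattice $\{(u,u'):u\in\Z[\sqrt3]\}$, where $u'$ is the conjugate of $u$. This lattice contains $(1,1)$, so $t\cdot z=z$ if and only if $t=u'/u$ for a unit $u$. There are infinitely many units, and all have norm $uu'=1$, since $-1$ is not a square modulo $3$. The stabilizer of $z$ in $\R^*$ is thus infinite and positive, and $D^\pm z$ is a disjoint union of two compact $D$-orbits.

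Let $m$ be the $D^\pm$-invariant probability measure on $D^\pm z$. By Theorem \ref{thm.main}, $\nuF\otimes m$ is an ergodic stationary measure. In any standard trivialization, its conditional measures on the fibres are $S$-translates of $m$. They have disconnected support, so they are not ergodic under any connected subgroup of $S$.
\end{example}

\section{Diagonal fibre action: equidistribution}\label{sec.equi}

We keep the hypotheses of Theorem \ref{thm.equi}. Its trivialization is a homeomorphism, in which $g\in H^\circ$ acts by
\[
g(\eta,y)=(g\eta,\,e^{\sigma(g,\eta)}\cdot y),\qquad\sigma(g,\R v)=2\log\frac{\|gv\|}{\|v\|}.
\]
Both the section $\P^1\to\operatorname{PSO}(2)$ and $s_\zeta$ take values in $H^\circ$ away from $\zeta$. So the two fibre coordinates differ there by elements of $D$, and Theorem \ref{thm.main} holds in this trivialization too.

We need Furstenberg's law of large numbers (\cite{Fur}, \cite[Chapter 4]{BQbook}). It states that $\lambda=\iint\sigma\,d\mu\,d\nuF$ is positive and that $\frac1n\sigma(b_n\cdots b_1,\theta)\to\lambda$ in $L^1(\beta)$ for every $\theta\in\P^1$.

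\begin{proof}[Proof of Theorem \ref{thm.equi}]
Write $\nu_n$ and $m_t$ for the two averages in the statement. For $f\in C_c(S/\Lambda)$, put
\[
\Phi(\eta,y)=\int_H\int_0^{\sigma(g,\eta)}f(e^r\cdot y)\,dr\,d\mu(g).
\]
For each $g$, the inner integral is a compactly supported continuous function of $(\eta,y)$, bounded by $2\|f\|_\infty\log\|g\|$. Hence $\Phi\in C_0(X_\calC)$. With $\sigma_k=\sigma(b_k\cdots b_1,\theta)$, the cocycle relation gives
\[
(\mu^{*k}*\delta_{(\theta,z)})(\Phi)=\int_B\int_{\sigma_k}^{\sigma_{k+1}}f(e^r\cdot z)\,dr\,d\beta .
\]
Summing over $k$ and using the law of large numbers, we obtain
\begin{equation}\label{eq.telescope}
\nu_n(\Phi)=\frac1n\int_B\int_0^{\sigma_n}f(e^r\cdot z)\,dr\,d\beta=\lambda\,m_{\lambda n}(f)+o(1).
\end{equation}

Suppose that $\nu_n$ converges vaguely along a subsequence. Averaging by $\mu$ preserves $C_0(X_\calC)$, so the limit is a stationary measure of mass at most $1$. By Theorem \ref{thm.main} it equals $\nuF\otimes m'$, with $m'$ a $D$-invariant measure, possibly zero. This invariance gives $(\nuF\otimes m')(\Phi)=\lambda\,m'(f)$. By \eqref{eq.telescope}, $m_{\lambda n}\to m'$ vaguely along the same subsequence.

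Consequently, if $m_t\to m$, then every vague limit point of $\nu_n$ equals $\nuF\otimes m$. Conversely, if $\nu_n\to\nuF\otimes m$, then $m_{\lambda n}\to m$. This gives $m_t\to m$, because $m_t-m_{\lambda\lfloor t/\lambda\rfloor}\to0$ in total variation. In both cases the limit is a probability measure, so the convergence is also weak.
\end{proof}

\end{document}
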